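\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Maker--Breaker $H$-games on randomly perturbed dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the game in which Maker tries to build a fixed graph $H$ on the union of a dense graph and $G(n,p)$. For every $H$ with at least two edges, every density and every $p=\omega(n^{-2})$ we give an explicit formula that determines the threshold bias up to a polylogarithmic factor. For the unbiased game we find the exact order of the threshold probability for a large class of graphs, closing a gap left by Clemens, Hamann, Mogge and Parczyk. In particular, if the density lies in $(1-\frac1{r-1},1-\frac1r]$ and $t>2r$, then the threshold for the $K_t$-game is $n^{-2/(\lceil t/r\rceil+1)}$. Maker uses a random strategy in stages, while Breaker combines a potential function with a box game.
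\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random graphs and randomly perturbed dense graphs}
The random graph $G(n,p)$ contains each pair of its $n$ vertices as an edge with probability $p$, independently. We write \emph{a.a.s.}\ for `with probability $1-o(1)$ as $n\to\infty$'. Bohman, Frieze and Martin \cite{BFM} initiated the study of $G_n\cup G(n,p)$, where $G_n$ is an arbitrary dense graph on the same vertices. The appearance of a fixed subgraph in this model was settled by Krivelevich, Sudakov and Tetali \cite{KST}.

For the whole paper we fix an integer $r\geq 2$ and a real number $\gamma$ with
$$1-\frac1{r-1}<\gamma\leq 1-\frac1r .$$
An $n$-vertex graph is \emph{$\gamma$-dense} if it has at least $\gamma\binom n2$ edges. The balanced complete $r$-partite graph $T_r(n)$ is an example, and so is any graph of minimum degree at least $\gamma n$. We call $\hat p$ a \emph{threshold} for an increasing property if two conditions hold. For $p=\omega(\hat p)$ the graph $G_n\cup G(n,p)$ a.a.s.\ has the property for every sequence of $\gamma$-dense graphs $G_n$, and for $p=o(\hat p)$ it a.a.s.\ lacks the property for some such sequence.

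\subsection{Games on complete graphs and on random graphs}
In the \emph{$H$-game with bias $b$} on a graph $G$, Maker and Breaker take turns claiming free edges of $G$. Maker starts and claims one edge per turn, while Breaker claims up to $b$ edges. Maker wins if her edges eventually contain a copy of $H$, and Breaker wins otherwise. The game is \emph{unbiased} if $b=1$. The least bias with which Breaker has a winning strategy is the \emph{threshold bias}.

For a graph $J$ with at least three vertices put $d_2(J)=\frac{e(J)-1}{v(J)-2}$. Let $m_2(H)$ be the maximum of $d_2(J)$ over all such $J\subseteq H$, or $0$ if $v(H)\leq 2$.

\begin{theorem}[Bednarska and {\L}uczak \cite{BL}]\label{thm:BL}
If $H$ has at least two edges, then the threshold bias of the $H$-game on $K_n$ is $\Theta(n^{1/m_2(H)})$.
\end{theorem}

Games on $G(n,p)$ were introduced by Stojakovi\'c and Szab\'o \cite{SS}, who treated both biased and unbiased clique games. Nenadov, Steger and Stojakovi\'c \cite{NSS} proved that the unbiased $H$-game on $G(n,p)$ has threshold $n^{-1/m_2(H)}$ whenever $m_2(H)$ is attained by a strictly $2$-balanced subgraph other than a tree or a triangle. The triangle is a true exception: its threshold is $n^{-5/9}$ rather than $n^{-1/2}$ (see \cite{SS}).

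\subsection{Games on randomly perturbed dense graphs}
Clemens, Hamann, Mogge and Parczyk \cite{CHMP} determined the thresholds for the biased Hamiltonicity and connectivity games on $G_n\cup G(n,p)$. For the $H$-game they introduced the parameter
$$m_2^{(r)}(H)=\min_{\sigma\colon V(H)\to[r]}\ \max_{i\in[r]}\ m_2\bigl(H[\sigma^{-1}(i)]\bigr).$$
It exceeds $1$ precisely when $V(H)$ cannot be split into $r$ sets that induce forests. In that case their result reads as follows.

\begin{theorem}[Clemens, Hamann, Mogge and Parczyk \cite{CHMP}]\label{thm:CHMP}
Let $\varepsilon>0$ and $m=m_2^{(r)}(H)>1$. If $\delta(G_n)\geq\gamma n$ and $p\geq n^{-1/m+\varepsilon}$, then Maker a.a.s.\ wins the unbiased $H$-game on $G_n\cup G(n,p)$.
\end{theorem}

They observed that for many $H$ this is optimal apart from the $\varepsilon$, but their lower bound does not apply when $m$ is attained by a triangle. Thus the order of the threshold remained open, and in the triangle case so did its exponent. Moreover, their results on the $H$-game concern only $b=1$, which leaves the problem of finding the analogue of Theorem~\ref{thm:BL} for this model.

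The board has $\Theta(n^2)$ deterministic edges and only $\Theta(n^2p)$ random ones, so Breaker can exhaust the second kind long before the first. The order of Maker's moves therefore matters. This sets the problem apart from the games in \cite{BL} and \cite{KRSS}, where she does well by choosing edges uniformly at random.

\subsection{Our results}\label{sec:results}
From now on $H$ is a fixed graph with at least two edges and no isolated vertices, and $0<p\leq 1$. Given $\sigma\colon V(H)\to[r]$, call an edge $uv$ of $H$ \emph{inner} if $\sigma(u)=\sigma(v)$ and \emph{crossing} otherwise. For $F\subseteq E(H)$ let $v(F)$ be the number of vertices covered by $F$, let $i_\sigma(F)$ be the number of inner edges in $F$, and put
$$\mu_\sigma(F)=n^{v(F)}p^{i_\sigma(F)},\qquad
\beta_\sigma(F',F)=\left(\frac{\mu_\sigma(F)}{\mu_\sigma(F')}\right)^{1/(|F|-|F'|)}\quad\text{for }F'\subsetneq F.$$
We define
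\begin{equation}\label{eq:bstar}
b_\sigma=\min_{\substack{F\subseteq E(H)\\ x,y\in F,\ x\neq y}}\ \max_{\substack{F'\subsetneq F\\ F'\cap\{x,y\}\neq\varnothing}}\beta_\sigma(F',F)
\qquad\text{and}\qquad
b^*=\max_{\sigma\colon V(H)\to[r]}b_\sigma .
\end{equation}
Our first result says that Maker wins below $b^*$.

\begin{theorem}\label{thm:maker}
There is a constant $c=c(H,\gamma)>0$ with the following property. If $p=\omega(n^{-2})$ and $1\leq b\leq c\,b^*$, then for any $\gamma$-dense $n$-vertex graph $G_n$ Maker a.a.s.\ wins the $H$-game with bias $b$ on $G_n\cup G(n,p)$.
\end{theorem}

The next theorem gives the corresponding bound for Breaker.

\begin{theorem}\label{thm:breaker}
There is a constant $C=C(H,r)$ with the following property. If
$$b\geq C\max\{b^*,1\}(\log n)^{v(H)-1},$$
then Breaker a.a.s.\ wins the $H$-game with bias $b$ on $T_r(n)\cup G(n,p)$.
\end{theorem}

For example, let $r=2$. If $p\geq 1/n$, then $b^*=(np)^{1/2}$ for $K_3$ and $b^*=(np)^{2/5}$ for $K_4$. For $C_5$ and all $p$ we get $b^*=\max\{n^{1/2},(n^3p)^{1/4}\}$. Whenever two inner edges share a vertex, $b_\sigma$ equals the simpler expression
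\begin{equation}\label{eq:asigma}
a_\sigma=\min_{\substack{x\in F\subseteq E(H)\\ |F|\geq2}}\left(\frac{\mu_\sigma(F)}{\mu_\sigma(\{x\})}\right)^{1/(|F|-1)}
\end{equation}
(see Lemma~\ref{lem:simple}). For $p=1$ this is the value $n^{1/m_2(H)}$ from Theorem~\ref{thm:BL}.

We do not claim that the power of the logarithm in Theorem~\ref{thm:breaker} is optimal, but this factor cannot always be replaced by a constant. For $H=K_3$, $r=2$ and $p=1/n$ we have $b^*=1$, yet a.a.s.\ some vertex $u$ has $\Omega(\log n/\log\log n)$ neighbours in its own part. If $b=o(\sqrt{\log n/\log\log n})$, then Maker claims $b+1$ of these edges, joins $u$ to an untouched vertex of the other part, and wins in her next move.

For constant bias we obtain thresholds with no loss at all.

\begin{theorem}\label{thm:constant}
Let $b\geq1$ be a fixed integer and let $m=m_2^{(r)}(H)>1$.
\begin{enumerate}[label=(\roman*)]
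\item\label{it:one} There is a constant $D$ such that for $p\geq Dn^{-1/m}$ and any $\gamma$-dense $n$-vertex graph $G_n$ Maker a.a.s.\ wins the $H$-game with bias $b$ on $G_n\cup G(n,p)$.
\item\label{it:zero} Suppose that $m\notin(\frac95,2]$, or that every triangle of $H$ lies in a copy of $K_{r+3}$ in $H$. If $p=o(n^{-1/m})$, then Breaker a.a.s.\ wins the $H$-game with bias $b$ on $T_r(n)\cup G(n,p)$.
\end{enumerate}
\end{theorem}

The hypothesis of \ref{it:zero} holds for triangle-free graphs. Since $2r+1\geq r+3$, it also holds for all cliques with $m>1$.

\begin{corollary}
For every $t>2r$ the threshold for Maker's win in the unbiased $K_t$-game on $G_n\cup G(n,p)$ is $n^{-2/(\lceil t/r\rceil+1)}$.
\end{corollary}

For $2r<t\leq 3r$ this is $n^{-1/2}$, although Maker can build triangles of random edges as soon as $p=\omega(n^{-5/9})$. So the exceptional behaviour of the triangle does not carry over to these clique games. For constant bias we do not determine the threshold when $m\leq1$ or when the hypothesis of \ref{it:zero} fails.

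\section{Preliminaries \& Notation}

We write $h=v(H)$, and logarithms are natural. At any moment of a game, $M$ is the set of Maker's edges, and a set of edges is \emph{alive} if Breaker owns none of them.

Our games are finite and have perfect information, so one player has a deterministic winning strategy. Deleting edges from the board never hurts Breaker. With bias $b_1+\dots+b_\ell$ he can run $\ell$ strategies with biases $b_1,\dots,b_\ell$ in parallel. Each of them regards only its own choices as his edges, and a request for an edge that he already owns needs no action.

The following is the potential argument of Erd\H{o}s and Selfridge \cite{ES}, in the biased form due to Beck \cite{Beck}.

\begin{lemma}\label{lem:potential}
Let $\mathcal A$ be a finite family of subsets of the board, repetitions allowed, and let $q\geq1$ be an integer. With bias $q$ Breaker can ensure that at all times
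$$\Psi:=\sum_{A\in\mathcal A\text{ alive}}q^{-|A\setminus M|}\leq q\sum_{A\in\mathcal A}q^{-|A|}.$$
\end{lemma}

\begin{proof}
Maker's first move multiplies $\Psi$ by at most $q$. The load of a free edge is the sum of the terms of $\Psi$ whose sets contain it. In each turn Breaker claims, $q$ times in succession, a free edge of largest load. Loads do not increase during his turn. Hence, if Maker next claims an edge of load $L$, he has just lowered $\Psi$ by at least $qL$, whereas she raises it by $(q-1)L$.
\end{proof}

We need supersaturation and two results on forests.

\begin{theorem}[\cite{ESim}]\label{thm:supersat}
For every $r$-colourable graph $J$ there is $\xi_0>0$ such that, for large $n$, there are at least $\xi_0n^{v(J)}$ injective homomorphisms from $J$ to any $\gamma$-dense $n$-vertex graph.
\end{theorem}

\begin{theorem}[\cite{NW}]\label{thm:NW}
If every nonempty subgraph $J$ of a graph satisfies $e(J)\leq j(v(J)-1)$, then the graph is the edge-disjoint union of $j$ forests.
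\end{theorem}

\begin{theorem}[\cite{HKS}, see also \cite{NSS}]\label{thm:forests}
If two players alternately claim single edges of the edge-disjoint union of two forests, then the second player can ensure that the edges of the first player form a forest.
\end{theorem}

We use two standard inequalities (see \cite{BLM}). By the Paley--Zygmund inequality, $\Pr(X\geq\frac12\E X)\geq(\E X)^2/(4\E X^2)$ for $X\geq0$. By the Efron--Stein inequality, a function of $G(n,p)$ that changes by at most $1$ when one edge is added has variance at most $n^2p$.

Finally, we record some properties of $b_\sigma$. For $B>0$ define the \emph{weight} of $F\subseteq E(H)$ by $w_B(F)=\mu_\sigma(F)B^{-|F|}$. Then for $F'\subsetneq F$ we have
\begin{equation}\label{eq:translate}
\beta_\sigma(F',F)\leq B\quad\Longleftrightarrow\quad w_B(F)\leq w_B(F').
\end{equation}

\begin{lemma}\label{lem:simple}
Let $\sigma\colon V(H)\to[r]$.
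\begin{enumerate}[label=(\roman*)]
\item\label{it:caps} We have $b_\sigma\leq n^2$. If $H$ has two adjacent edges, then $b_\sigma\leq n$. If it has two inner edges, then $b_\sigma\leq n^2p$. If it has two adjacent inner edges, then $b_\sigma\leq np$.
\item\label{it:simple} We have $b_\sigma\geq a_\sigma$, with equality if $H$ has two adjacent inner edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:caps} take $F=\{x,y\}$ in \eqref{eq:bstar}, and for $b_\sigma\geq a_\sigma$ take $F'=\{x\}$.

Now suppose that there are two adjacent inner edges and that $B:=a_\sigma<b_\sigma$. Then $B<np$ by \ref{it:caps}. By \eqref{eq:asigma} we have $w_B(F')\geq w_B(\{e\})$ whenever $e\in F'$, and there are $x\in F$ with $|F|\geq2$ and $w_B(F)=w_B(\{x\})$. If some $y\in F\setminus\{x\}$ satisfied $w_B(\{y\})\geq w_B(\{x\})$, then every $F'$ meeting $\{x,y\}$ would have $w_B(F')\geq w_B(F)$, and \eqref{eq:translate} would give $b_\sigma\leq B$. Hence $x$ is crossing and all other edges of $F$ are inner. Each component of $F\setminus\{x\}$ then contains at most one end of $x$ and has weight at least $n^2p/B>n$. This yields $w_B(F)>w_B(\{x\})$, a contradiction.
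\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:breaker}}
We begin with Breaker's side, which explains the two edges $x,y$ in \eqref{eq:bstar}. Breaker puts a copy of $F$ on a watch list as soon as Maker claims its edge $x$ or its edge $y$. At that moment the other one is still missing. One strategy ensures that each move adds little weight to the list, and a second strategy destroys everything on the list.

The second strategy is provided by the next lemma. Its proof is the harmonic-sum analysis of the box game of Chv\'atal and Erd\H{o}s \cite{CE}.

\begin{lemma}\label{lem:box}
Consider a game on a board of $N$ edges, and let $k,Q\geq1$. Suppose that after each move of Maker a family of sets of at most $k$ edges, called targets, is announced. This family may depend on the play so far. Suppose that, at the time of the announcement, none of these sets is contained in $M$ and their weights $Q^{-|A\setminus M|}$ add up to at most $1$. If $b>2kQ(1+\log N)$, then with bias $b$ Breaker can prevent Maker from ever owning all edges of a target.
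\end{lemma}

\begin{proof}
The \emph{load} of a free edge is the total current weight of the alive targets containing it. Breaker always claims the $b$ free edges that have the largest loads at the start of his turn, or all free edges if there are fewer than $b$. We show that after each of his turns all free edges have load less than $1/Q$. This suffices, because the last free edge of an alive target has load at least $1/Q$.

Suppose the claim first fails in round $t$. Then Breaker claimed exactly $b$ edges in each of the rounds $1,\dots,t$. In each of these rounds Maker claimed an edge of load less than $1/Q$, so right after her move the old alive targets through that edge had total weight less than $1$. Including the new targets, the increases of the loads in one round therefore add up to at most $2k$. Breaker's moves do not increase any load.

For $1\leq j\leq t$ let $A_j$ be the set of the $jb$ edges that Breaker claims in rounds $t-j+1,\dots,t$, and let $\lambda_j$ be their average load just before his turn in round $t-j+1$. By the choice of $t$ we have $\lambda_1\geq1/Q$. For $j<t$, the average load of $A_j$ just before his turn in round $t-j$ is at least $\lambda_j-2k/(jb)$. The edges he claims in that turn have loads at least as large as those in $A_j$, so $\lambda_{j+1}\geq\lambda_j-2k/(jb)$. Moreover $\lambda_t\leq 2k/(tb)$, as all loads start at $0$. Consequently
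$$\frac1Q\leq\lambda_1\leq\frac{2k}b\sum_{j=1}^t\frac1j\leq\frac{2k(1+\log N)}b,$$
contrary to the assumption on $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:breaker}]
Let $W_1,\dots,W_r$ be the parts of $T_r(n)$. Put $k=e(H)$, $s=\lceil\log n\rceil$ and $q=\lceil\max\{b^*,1\}\rceil\leq n^2$. An embedding of $H$ has \emph{type} $\sigma$ if it maps each vertex $u$ into $W_{\sigma(u)}$. There are $r^h$ types. So it suffices to show that, for each fixed $\sigma$, Breaker can a.a.s.\ prevent all embeddings of type $\sigma$ with bias $O(q(\log n)^{h-1})$.

Since $b_\sigma\leq q$, by \eqref{eq:translate} there are $F\subseteq E(H)$ and distinct $x,y\in F$ such that
\begin{equation}\label{eq:obstruction}
w_q(F)\leq w_q(F')\qquad\text{for all }F'\subseteq F\text{ with }F'\cap\{x,y\}\neq\varnothing .
\end{equation}
A \emph{placement} is an injective map $\phi$ that sends each vertex $u$ covered by $F$ into $W_{\sigma(u)}$. It is \emph{present} if all pairs in $\phi(F)$ are edges of the board. For a pair of vertices $g$ let $\mathcal P_g$ be the set of placements with $g\in\{\phi(x),\phi(y)\}$. For every $g$ and every $s$-tuple of present placements $\phi_1,\dots,\phi_s\in\mathcal P_g$, not necessarily distinct, we put the set
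$$A=\bigl(\phi_1(F)\cup\dots\cup\phi_s(F)\bigr)\setminus\{g\}$$
into a family $\mathcal A$. Let $\Psi_0=\sum_{A\in\mathcal A}q^{-|A|}$.

To estimate $\E\Psi_0$, write $p_f=p$ if the pair $f$ lies inside a part and $p_f=1$ otherwise. Then $\E\Psi_0$ is at most the sum of $\prod_{f\in A}(p_f/q)$ over all $g$ and all tuples in $\mathcal P_g^{\,s}$. Fix $g$ and $\phi_1,\dots,\phi_{j-1}$, and let $U=\{g\}\cup\phi_1(F)\cup\dots\cup\phi_{j-1}(F)$. This set covers at most $hs$ vertices. For $\phi_j\in\mathcal P_g$ the set $F'=\{e\in F:\phi_j(e)\in U\}$ meets $\{x,y\}$. At most $4(hs)^{h-2}n^{v(F)-v(F')}$ placements give the same $F'$, and each of them multiplies the product by $p^{i_\sigma(F)-i_\sigma(F')}q^{|F'|-|F|}$. By \eqref{eq:obstruction}, summing over $\phi_j$ contributes a factor of at most
$$\sum_{F'}4(hs)^{h-2}\,\frac{w_q(F)}{w_q(F')}\leq 2^{k+2}(hs)^{h-2}=:\Lambda_0 .$$
Thus $\E\Psi_0\leq n^2\Lambda_0^s$, and by Markov's inequality a.a.s.\ $\Psi_0\leq n^3\Lambda_0^s$. Assume that this holds, and put $\Lambda=\lceil \exp(5)\Lambda_0\rceil$.

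Breaker's first strategy is that of Lemma~\ref{lem:potential}. It has bias $q$ and keeps $\Psi\leq n^5\Lambda_0^s\leq\Lambda^s$. Suppose that Maker has just claimed $g$, and let $\mathcal P'_g$ consist of those $\phi\in\mathcal P_g$ that are present and for which $\phi(F)$ is alive. Since $|A\setminus M|\leq\sum_j|\phi_j(F)\setminus M|$, expanding the power gives
\begin{equation}\label{eq:activation}
\Bigl(\,\sum_{\phi\in\mathcal P'_g}q^{-|\phi(F)\setminus M|}\Bigr)^s\leq\Psi\leq\Lambda^s .
\end{equation}
At this moment we announce as targets all sets $\phi(F)$ with $\phi\in\mathcal P'_g$ and $\phi(F)\not\subseteq M$. With $Q=q\Lambda$, each of them satisfies $Q^{-|\phi(F)\setminus M|}\leq\Lambda^{-1}q^{-|\phi(F)\setminus M|}$. By \eqref{eq:activation} their total weight is at most $1$. Breaker's second strategy is that of Lemma~\ref{lem:box}, which needs bias $O(Q\log n)=O(q(\log n)^{h-1})$.

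If Maker completed an embedding of type $\sigma$, she would own $\phi(F)$ for some placement $\phi$. This set became a target when she claimed the first of $\phi(x)$ and $\phi(y)$, which contradicts Lemma~\ref{lem:box}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maker}}
As in the work of Bednarska and {\L}uczak \cite{BL}, Maker tries to claim a random set of edges that is hidden from Breaker. Here she treats the edges of $H$ one after the other, starting with the scarcest, and she skips board edges that are already known to be of no use. In this way Breaker has had too few moves to do serious damage by the end of each stage.

We first describe the strategy in a more general setting. Let $J$ be a graph with $k\geq1$ edges. For each $u\in V(J)$ we are given a number $n_u\geq1$, equal to $1$ if $u$ is isolated, and a set $V_u$ of size at most $n_u$. These sets are pairwise disjoint. Let $\cX$ be a set of at least $\xi\prod_un_u$ maps $\phi$ on $V(J)$ with $\phi(u)\in V_u$ for all $u$.

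The \emph{class} of $e\in E(J)$ is the set of pairs $\{\phi(e):\phi\in\cX\}$. Distinct classes are disjoint. Let $\Gamma$ be the random board that contains each pair in the class of $e$ independently with a given probability $p_e>0$. For $B\geq1$ and $F\subseteq E(J)$ put
$$w(F)=\prod_{u\text{ covered by }F}n_u\ \prod_{e\in F}\frac{p_e}B ,\qquad w_0=\min_{e\in E(J)}w(\{e\}).$$
We call $F$ a \emph{minimiser for $x$} if $x\in F$ and $w(F)$ is least among all subsets of $E(J)$ containing $x$.

\begin{lemma}\label{lem:staged}
For all $k$ and $\xi>0$ there are $\varepsilon,\delta\in(0,1)$ with the following property. Suppose that
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $w_0\geq1$, and
\item\label{it:b} no set is a minimiser for two different edges.
\end{enumerate}
Let Breaker follow any deterministic strategy, which may depend on $\Gamma$, in which he claims at most $\varepsilon Bw_0$ edges before the game starts and then has bias $b\leq\varepsilon B$. Then Maker has a random strategy with which she claims $\phi(E(J))$ for some $\phi\in\cX$ with probability at least $\delta$. The probability is taken over $\Gamma$ and her choices.
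\end{lemma}

\begin{proof}
For each edge $x$ fix a minimiser $F_x$ and put $\Phi(x)=w(F_x)$. If $y\in F_x\setminus\{x\}$, then $\Phi(y)\leq w(F_x)=\Phi(x)$, and the inequality is strict by \ref{it:b}. List the edges of $J$ as $e_1,\dots,e_k$ in nondecreasing order of $\Phi$, and write $F_i=F_{e_i}$ and $\Phi_i=\Phi(e_i)$. Then $F_i\subseteq\{e_1,\dots,e_i\}$. In particular $F_1=\{e_1\}$, and therefore
\begin{equation}\label{eq:order}
1\leq w_0\leq\Phi_1\leq\dots\leq\Phi_k .
\end{equation}

\emph{The marked edges.} Mark each edge of $\Gamma$ independently with probability $1/B$. Let $X$ count the maps $\phi\in\cX$ for which all of $\phi(E(J))$ is marked, and let $X_g$ count those among them that use the pair $g$. With $W=w(E(J))$ we have $\E X\geq\xi W$. For $F\subseteq E(J)$, the pairs $(\phi,\psi)$ with $\{e:\phi(e)=\psi(e)\}=F$ contribute at most $W^2/w(F)$ to $\E X^2$. As $w(\varnothing)=1$, it follows from \eqref{eq:order} that
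\begin{equation}\label{eq:moments}
\E X^2\leq2^kW^2\qquad\text{and}\qquad\E\sum_{g\text{ in the class of }e_i}X_g^2\leq\frac{2^kW^2}{\Phi_i}.
\end{equation}
Put $\delta=\xi^22^{-k-3}$. The Paley--Zygmund inequality gives $\Pr(X\geq\xi W/2)\geq2\delta$.

\emph{The strategy.} Call an edge $g$ in the class of $e_i$ \emph{useful} if there is $\phi\in\cX$ with $\phi(e_i)=g$ such that all of $\phi(F_i\setminus\{e_i\})$ is marked. This depends only on the marks in the classes of $e_1,\dots,e_{i-1}$. In stage $i=1,\dots,k$ Maker goes through the edges of $\Gamma$ in the class of $e_i$ in a fixed order and reveals their marks one at a time. Whenever the current edge is marked, useful and free, she claims it and Breaker replies. After stage $k$ she plays arbitrarily.

The number of her moves in stage $i$ is at most the number of fully marked sets $\phi(F_i)$. Its expectation is thus at most $w(F_i)=\Phi_i$.

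Let $D_i$ be the set of marked edges in the class of $e_i$ that Breaker already owns when Maker reaches them. Each mark is independent of $\Gamma$ and of the play before it is revealed. So $\E|D_i|$ is at most $1/B$ times the expected number of Breaker's edges at the end of stage $i$, and \eqref{eq:order} yields
\begin{equation}\label{eq:lost}
\E|D_i|\leq\frac{\varepsilon Bw_0+b(\Phi_1+\dots+\Phi_i)}B\leq\varepsilon(k+1)\Phi_i .
\end{equation}

\emph{The damage.} Let $Y$ be the number of maps counted by $X$ that use an edge of some $D_i$. By the Cauchy--Schwarz inequality, \eqref{eq:moments} and \eqref{eq:lost},
$$\E Y\leq\sum_{i=1}^k\E\sum_{g\in D_i}X_g\leq\sum_{i=1}^k\left(\E|D_i|\cdot\frac{2^kW^2}{\Phi_i}\right)^{1/2}\leq k\sqrt{\varepsilon(k+1)2^k}\;W .$$
For small $\varepsilon$ this is at most $\delta\xi W/2$, so $\Pr(Y\geq\xi W/2)\leq\delta$. Hence $X>Y$ with probability at least $\delta$. In that case some fully marked set $\phi(E(J))$ avoids every $D_i$. All its edges are useful, as witnessed by $\phi$ itself, so Maker has claimed them all.
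\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maker}]
Choose $\sigma$ with $b_\sigma=b^*$ and put $B=b^*/2$. The spanning subgraph of $H$ formed by the crossing edges is $r$-colourable, so Theorem~\ref{thm:supersat} applies to it. Averaging over all partitions $(V_u)_{u\in V(H)}$ of $V(G_n)$, we find a partition and a set $\cX$ of at least $\xi n^h$ maps $\phi$ with $\phi(u)\in V_u$ that send all crossing edges to edges of $G_n$. Here $\xi=\xi(H,\gamma)>0$.

Let $\varepsilon,\delta$ be small enough for Lemma~\ref{lem:staged} with parameter $\xi/2$ and every $k\leq e(H)$, and set $c=\varepsilon/2$. Then $1\leq b\leq\varepsilon B$. Since $B<b_\sigma$, \eqref{eq:bstar} and \eqref{eq:translate} show that
\begin{equation}\label{eq:nodouble}
\text{no subset of $E(H)$ is a minimiser of $w_B$ for two different edges.}
\end{equation}

\emph{Case 1: there is no inner edge, or $B\leq n^2p$.} We use Lemma~\ref{lem:staged} with $J=H$ and $n_u=n$, taking $p_e=p$ for inner edges and $p_e=1$ for crossing edges. The board $\Gamma$ consists of the crossing classes, which lie in $G_n$, and the edges of $G(n,p)$ in the inner classes. We have $w=w_B$, so \ref{it:b} holds by \eqref{eq:nodouble}. Condition \ref{it:a} follows from $B\leq n^2$ and the case assumption. It suffices to show that Maker a.a.s.\ wins on $\Gamma$.

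If there is no inner edge, then $\Gamma$ is deterministic. By the lemma Breaker has no winning strategy on it, and we are done.

Otherwise let $Z$ be the least number of edges in the inner classes whose deletion from $\Gamma$ leaves a board on which Breaker wins. This is finite: once the inner classes are deleted, Maker cannot claim any set $\phi(E(H))$, and for the definition of $Z$ we regard only these sets as winning. Whenever $Z\leq\varepsilon n^2p$, let Breaker claim such a set of $Z$ edges before the game and then follow a winning strategy. As $n^2p\leq Bw_0$, Lemma~\ref{lem:staged} applies and gives $\Pr(Z>\varepsilon n^2p)\geq\delta$.

Adding one edge to $G(n,p)$ changes $Z$ by at most $1$, so $\operatorname{Var}Z\leq n^2p$. For an independent copy $Z'$ of $Z$ we obtain
$$n^2p\geq\tfrac12\,\E(Z-Z')^2\geq\Pr(Z=0)\,\delta\,(\varepsilon n^2p)^2 .$$
Since $n^2p\to\infty$, a.a.s.\ $Z>0$, which means that Maker wins on $\Gamma$.

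\emph{Case 2: there is an inner edge $z$, and $B>n^2p$.} By Lemma~\ref{lem:simple}\ref{it:caps}, $z$ is the only inner edge. There are at least $\xi n^2/2$ pairs $g$ such that $\phi(z)=g$ for at least $\xi n^{h-2}/2$ maps $\phi\in\cX$. A.a.s.\ one such pair $g$ is an edge of $G(n,p)$. Maker claims it in her first move, and Breaker claims at most $b\leq\varepsilon B$ edges in reply.

We now use Lemma~\ref{lem:staged} with $J=H-z$ and the maps that send $z$ to $g$. We take $n_u=1$ for the ends of $z$, $n_u=n$ for all other vertices, and $p_e=1$ throughout. The board is deterministic, and
$$w(F)=w_B(F\cup\{z\})/w_B(\{z\}).$$
An edge disjoint from $z$ has weight $n^2/B$ and an edge adjacent to $z$ has weight $n/B$. Thus \ref{it:a} follows from Lemma~\ref{lem:simple}\ref{it:caps}. Since $n^2p<B$, adding $z$ to a set never increases $w_B$. So if $F$ is a minimiser of $w$ for $x$, then $F\cup\{z\}$ is a minimiser of $w_B$ for $x$, and \ref{it:b} follows from \eqref{eq:nodouble}. By the lemma Breaker has no winning strategy in the remaining game, and so Maker has one.
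\end{proof}

\subsection{Constant bias and the proof of Theorem \ref{thm:constant}}
Maker's side follows quickly from Theorem~\ref{thm:maker}.

\begin{proof}[Proof of Theorem \ref{thm:constant}\ref{it:one}]
Let $\sigma$ attain the minimum in the definition of $m$, and let $D=\max\{1,b/c\}$ with $c$ from Theorem~\ref{thm:maker}. Every connected nonempty set $F$ of inner edges satisfies $|F|-1\leq m(v(F)-2)$. Summing over components shows that connectedness is not needed. For such $F$ we thus have $\mu_\sigma(F)\geq D^{|F|-1}n^2p$, and its terms in \eqref{eq:asigma} are at least $D$.

Now let $F$ have at least two edges, one of which is crossing. Deleting the crossing edges and keeping all vertices leaves at least two components, with at least three vertices in total. An isolated vertex contributes a factor $n$ to $\mu_\sigma(F)$, and any other component contributes at least $n^2p\geq n$. Hence $\mu_\sigma(F)\geq n^3p$, and the terms of $F$ in \eqref{eq:asigma} are at least $(np)^{1/e(H)}$, which tends to infinity.

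By Lemma~\ref{lem:simple}\ref{it:simple} we get $b^*\geq a_\sigma\geq D$ for large $n$, so Theorem~\ref{thm:maker} applies.
\end{proof}

On Breaker's side we cannot afford the logarithms of Theorem~\ref{thm:breaker}. We follow the scheme of Nenadov, Steger and Stojakovi\'c \cite{NSS}: split the random edges into sparse clusters and win on each cluster separately. Here Breaker must block a whole family of graphs at once (for Ramsey properties this was done in \cite{KS}). Moreover, he cannot always block triangles inside the clusters, and then he has to use the edges between the parts.

In the rest of the paper subgraphs may have isolated vertices. Put $\rho(J)=m\,v(J)-e(J)$, so that
\begin{equation}\label{eq:modular}
\rho(J\cup J')=\rho(J)+\rho(J')-\rho(J\cap J').
\end{equation}
For $v(J)\geq3$ we have $d_2(J)\geq m$ if and only if $\rho(J)\leq2m-1=\rho(K_2)$. Let $\cF$ be the family of inclusion-minimal subgraphs $F\subseteq H$ with $v(F)\geq3$ and $d_2(F)\geq m$. For $F\in\cF$ and $J\subsetneq F$ with $v(J)\geq3$ we then have
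\begin{equation}\label{eq:minimal}
\rho(F)\leq2m-1<\rho(J).
\end{equation}
In particular every nonempty proper subgraph of $F$ has $\rho\geq m$. Since $m>1$, no member of $\cF$ is a forest. If $v(F)\geq4$, then applying \eqref{eq:minimal} to $F$ minus a vertex gives $\delta(F)>m$.

To \emph{extend} a graph means to add a copy of a member of $\cF$ that shares an edge with it but is not contained in it. An extension adds at least one edge. By \eqref{eq:modular} and \eqref{eq:minimal} it never increases $\rho$, and it strictly decreases $\rho$ if the copy shares at least three vertices with the graph. A nonempty graph is \emph{grown} if it arises from the empty graph by a sequence of steps, of which at most two add a single new edge and all others are extensions.

\begin{lemma}\label{lem:grown}
If $p=o(n^{-1/m})$, then a.a.s.\ $G(n,p)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
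\item\label{it:positive} Every grown subgraph $U$ satisfies $\rho(U)>0$.
\item\label{it:nocycle} There are no pairwise vertex-disjoint grown subgraphs $U_1,\dots,U_t$ with $t\geq3$ and $\rho(U_i)\leq1$ such that, for every $i$ modulo $t$, an edge joins $U_i$ to $U_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U_\ell$ be the set of isomorphism types of graphs that can be grown in $\ell$ steps such that $\rho>0$ after each of the first $\ell-1$ steps. We claim that $|\mathcal U_\ell|\leq K^\ell$ for a constant $K$.

Let $d$ be the denominator of $m$. The single edges raise $\rho$ by less than $4m$ in total, and an extension sharing three or more vertices lowers it by at least $1/d$. So there are at most $L=4md+1$ such extensions. Now repeat the construction, but make the single edges disjoint from everything before them, and attach each copy along just one of its shared edges, with all its other vertices new. The result is described by at most two rooted trees with $\ell$ nodes in total and labels from a bounded set. This leaves exponentially many possibilities in $\ell$. The original graph is recovered by at most $Lh+2$ identifications of two vertices, for which there are polynomially many choices in $\ell$. The claim follows.

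Put $\eta=pn^{1/m}=o(1)$. Each $U\in\mathcal U_\ell$ has $v(U)\leq h\ell$ and $e(U)\geq\ell$, so
$$n^{v(U)}p^{e(U)}=n^{\rho(U)/m}\eta^{e(U)}\leq n^{\rho(U)/m}\eta^\ell .$$
Let $\theta=\sum_{\ell\geq1}(h\ell)^2(K\eta)^\ell=o(1)$. If \ref{it:positive} fails, then stopping at the first step with $\rho\leq0$ gives a subgraph in some $\mathcal U_\ell$ with $\rho\leq0$. The expected number of these is at most $\theta$.

If \ref{it:positive} holds, then all grown subgraphs lie in $\bigcup_\ell\mathcal U_\ell$. To specify a configuration as in \ref{it:nocycle} we choose each $U_i$ together with the two ends of its joining edges. The expected number of configurations with all $U_i$ in $\bigcup_\ell\mathcal U_\ell$ is thus at most $\sum_{t\geq3}(pn^{1/m}\theta)^t=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}\ref{it:zero}]
We may assume that $b=1$ and that $G(n,p)$ satisfies Lemma~\ref{lem:grown}. Let $G^*$ consist of the random edges that lie inside the parts of $T_r(n)$. By the definition of $m$, every copy of $H$ on the board contains a copy of a member of $\cF$ that lies in $G^*$.

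On the copies of members of $\cF$ in $G^*$ consider the equivalence relation generated by sharing an edge. The union of the copies in one class is called a \emph{cluster}. Distinct clusters are edge-disjoint, and the union of one or two clusters is grown. A cluster $U$ can be obtained by extensions from any of its subgraphs $J$ that has an edge, so $\rho(J)\geq\rho(U)>0$. Hence
\begin{equation}\label{eq:sparse}
e(J)<m\,v(J)\qquad\text{for every nonempty subgraph $J$ of a cluster.}
\end{equation}
Breaker will play on pairwise disjoint sub-boards, always replying in the one where Maker has just moved. Some of these are \emph{pairs} of edges, in which Maker gets at most one edge. The first two cases below adapt arguments from \cite{NSS}.

\emph{Case 1: $m>2$ and $m\leq j+\frac12$, where $j=\lfloor m\rfloor$.} All members of $\cF$ have at least four vertices and hence minimum degree at least $j+1$. By \eqref{eq:sparse} the vertices of a cluster can be ordered so that each has at most $2j$ earlier neighbours. Breaker pairs up the edges from each vertex to its earlier neighbours, leaving at most one over. Then Maker's graph in the cluster is $j$-degenerate and contains no member of $\cF$.

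\emph{Case 2: $m>2$ and $m>j+\frac12$, where $j=\lfloor m\rfloor$.} A subgraph of a cluster with $v\geq 1$ vertices has at most $2j(v-1)$ edges. This is trivial for $v\leq4j$, and for $v>4j$ it follows from \eqref{eq:sparse}, because $(j+1)v\leq2j(v-1)$. By Theorems~\ref{thm:NW} and~\ref{thm:forests}, Breaker can ensure that Maker's graph in each cluster is a union of $j$ forests. Consider a subgraph $J$ of such a union with $v\geq3$ vertices. If $v\leq2j$, then $d_2(J)\leq\frac{v+1}2$, and otherwise $d_2(J)\leq j+\frac{j-1}{v-2}$. In both cases $d_2(J)\leq j+\frac12<m$, so Maker claims no member of $\cF$ in $G^*$.

\emph{Case 3: $m\leq2$.} Let $U$ be a cluster. The function $f(S)=2|S|-e(U[S])$ on subsets of $V(U)$ is submodular, and by \eqref{eq:sparse} it is at least $1$ on nonempty sets. Call $S$ \emph{tight} if $f(S)=1$, and call $U$ \emph{special} if it has a tight set.

A cluster that is not special is a union of two forests by Theorem~\ref{thm:NW}, and there Breaker keeps Maker's graph acyclic by Theorem~\ref{thm:forests}. A tight set has at least five vertices, so by \eqref{eq:sparse} special clusters exist only if $m>\frac95$. We may therefore assume that $\frac95<m\leq2$ and that every triangle of $H$ lies in a copy of $K_{r+3}$. Note that a tight set $S$ of $U$ satisfies
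\begin{equation}\label{eq:tight}
\rho(U)\leq\rho(U[S])=1-(2-m)|S|\leq m-1 .
\end{equation}

We first show that any two tight sets $S,S'$ of $U$ intersect. Suppose not, and build $U$ from $U[S]$ by extensions. Let $J$ be the first graph in this process that contains a vertex of $S'$. Then $J\cap U[S']$ is a nonempty proper subgraph of the copy just added, so it has $\rho\geq m$. By \eqref{eq:modular} and \eqref{eq:tight} we get $\rho(J\cup U[S'])\leq2(m-1)-m\leq0$, contradicting \eqref{eq:sparse}.

By submodularity the tight sets of $U$ are thus closed under intersection. Choose an edge $a_U$ of $U$ inside the smallest tight set. By Theorem~\ref{thm:NW} the graph $U-a_U$ is a union of two forests, so Breaker can ensure that Maker's graph in $U$ is a forest together with possibly $a_U$. A subgraph of it with $v\geq4$ vertices has $d_2\leq\frac{v-1}{v-2}\leq\frac32<m$. Consequently,
\begin{equation}\label{eq:triangles}
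\begin{gathered}
\text{every copy of a member of $\cF$ that Maker claims in $G^*$}\\
\text{is a triangle containing one of the edges $a_U$.}
\end{gathered}
\end{equation}

Next we look at how the special clusters are placed. If two of them, $U$ and $U'$, shared a vertex, then \eqref{eq:modular} and \eqref{eq:tight} would give $\rho(U\cup U')\leq2(m-1)-m\leq0$, contrary to Lemma~\ref{lem:grown}\ref{it:positive}. So they are vertex-disjoint, and the edges $a_U$ form a matching $N$. Join two special clusters if $G^*$ has an edge between them. By \eqref{eq:tight} and Lemma~\ref{lem:grown}\ref{it:nocycle} this defines a forest. Hence there is $\chi\colon N\to\{0,1\}$ such that $\chi(a)\neq\chi(a')$ whenever an edge of $G^*$ joins two distinct edges $a,a'\in N$.

Let $a,a'\in N$ lie in different parts, with $a$ in the part of smaller index. We say that \emph{$a$ is shielded from $a'$} if $\chi(a)=\chi(a')$, and that \emph{$a'$ is shielded from $a$} otherwise. For every $a=uu'\in N$ and every vertex $z$ outside the part of $a$, Breaker forms the pair $\{zu,zu'\}$ if
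\begin{itemize}
\item $z$ is not covered by $N$, or
\item $z$ lies on an edge $a'\in N$ from which $a$ is shielded.
\end{itemize}
These pairs consist of edges of $T_r(n)$. They are disjoint, because $N$ is a matching and exactly one of any two of its edges in different parts is shielded from the other.

Suppose that Maker nevertheless claims a copy of $H$. By \eqref{eq:triangles} we have $K_3\in\cF$, and her copy contains a triangle $T\subseteq G^*$ with an edge $a=uu'\in N$. By assumption $T$ lies in a clique on $r+3$ vertices that is owned by Maker. No further vertex of this clique is in the part of $T$. Otherwise she would own a copy of $K_4$ inside one cluster, where her graph has at most one cycle.

The remaining $r$ vertices therefore lie in the other $r-1$ parts, and two of them, $z$ and $z'$, share a part. Maker has joined both to $u$ and $u'$. So $z$ and $z'$ lie on edges $a',a''\in N$ from which $a$ is not shielded. As $a'$ and $a''$ are in the same part, this forces $\chi(a')=\chi(a'')$. Since $zz'$ is an edge of $G^*$, it follows that $a'=a''=zz'$. But then $a'$ is shielded from $a$, so $\{uz,uz'\}$ is one of Breaker's pairs and Maker cannot own both of its edges. This contradiction completes the proof.
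\end{proof}

\end{document}
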